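\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Gradient estimates for parabolic measure data problems]{A short proof of global gradient estimates for degenerate/singular parabolic measure data problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global Calder\'on-Zygmund type estimates of Byun, Park and Shin for parabolic equations of $p$-Laplacian type with measure data, small BMO coefficients and Reifenberg flat boundary. The coefficients are frozen and the boundary is flattened in a single energy estimate, on a cylinder chosen by the pigeonhole principle. The proof needs no Gehring-type higher integrability, no compactness argument and no intrinsic maximal functions. For $p<2$ it also gives a smaller exponent on the fractional maximal function of the measure.
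\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy-Dirichlet problem
\begin{equation}\label{pb}
\left\{
\begin{alignedat}{2}
u_t-\ddiv\ba(Du,x,t)&=\mu&&\quad\text{in }\OO_T:=\OO\times(0,T),\\
u&=0&&\quad\text{on }\partial_p\OO_T,
\end{alignedat}\right.
\end{equation}
where $\OO\subset\R^n$, $n\ge2$, is a bounded domain, $\partial_p$ denotes the parabolic boundary, and $\mu$ is a finite signed Radon measure on $\OO_T$, extended by zero to $\R^{n+1}$. The vector field $\ba(\xi,x,t)$ is measurable in $(x,t)$ and vanishes at $\xi=0$. For some $\La_1\ge\La_0>0$ it satisfies
\begin{equation}\label{str}
\left\{
\begin{aligned}
&|\ba(\xi,x,t)|+|\xi||D_\xi\ba(\xi,x,t)|\le\La_1|\xi|^{p-1},\\
&\langle D_\xi\ba(\xi,x,t)\eta,\eta\rangle\ge\La_0|\xi|^{p-2}|\eta|^2
\end{aligned}\right.
\end{equation}
for all $\xi\neq0$, all $\eta\in\R^n$ and almost all $(x,t)\in\R^{n+1}$. The model is $\ba=|\xi|^{p-2}\xi$. Throughout,
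\begin{equation}\label{range}
p>2-\frac1{n+1}.
\end{equation}

The existence theory for \eqref{pb} goes back to \cite{BG89,BDGO97}. Gradient potential estimates were proved in \cite{KM13,KM14}, Marcinkiewicz estimates in \cite{Bar14,BD18}, and global Calder\'on-Zygmund type estimates for $p=2$ in \cite{Ngu15}. In the whole range \eqref{range}, Byun, Park and Shin \cite{BPS21} bounded the $L^q$ norm of $Du$ in terms of the fractional maximal function $\M_1(\mu)$, and Bui \cite{Bui20} obtained weighted Lorentz estimates in terms of a strong fractional maximal function. Park and Shin \cite{PS22} later reached the range $p>\frac{2n}{n+1}$.

Our aim is a simpler proof of the two main theorems of \cite{BPS21}. The original proof compares $u$ with three functions in turn: a solution $w$ of the homogeneous equation, a solution with frozen coefficients, and a solution in a half cylinder. The second comparison rests on the higher integrability of $Dw$ up to the boundary \cite{KL00,BP10}, and the third on a compactness argument from \cite{BOR13}. The local estimates are then assembled with a family of intrinsic maximal operators. Higher integrability is also used in \cite{BD18,PS22} and in the recent local theory of \cite{ABDM26}.

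We replace the last two comparisons by one elementary estimate, Lemma \ref{layer}. Higher integrability is normally needed because the error made in freezing the coefficients is multiplied by $|Dw|^p$. We put this error on the frozen solution $v$ instead. Its gradient is bounded outside a thin layer along the boundary of the comparison cylinder. Inside the layer, coercivity absorbs every term containing $Dv$, and only the energy of $w$ remains. That energy is small if the cylinder is chosen by the pigeonhole principle. The same layer holds the cut-off function that flattens $\partial\OO$. As a result, the only regularity theorem we quote is the classical gradient bound for homogeneous equations independent of $x$ (Lemma \ref{lip}), which \cite{BPS21} uses as well.

The other ingredients are known, and we prove them in the form we need. Lemma \ref{trunc} is the truncation estimate of Boccardo and Gallou\"et \cite{BG89} in the version of Kuusi and Mingione \cite{KM13,KM14}. The exit time argument is due to Acerbi and Mingione \cite{AM07} and was adapted to measure data in \cite{Bar14,BD18}; for maximal functions over arbitrary cylinders in this context, see \cite{Bui20}. Selecting a layer of small energy is De Giorgi's slicing device \cite{DeG75}. A cut-off combined with Hardy's inequality was used by Dong and Kim \cite{DK11} for linear systems in Reifenberg flat domains.

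Section \ref{sec2} contains the statements and the quoted tools, and Section \ref{sec3} the truncation estimate. The local comparison is carried out in Section \ref{sec4}. Section \ref{sec5} turns it into a level set inequality, which is integrated in Section \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

\subsection{Notation}
We fix the exponents
\[
m:=\max\{1,p-1\},\qquad \beta:=\frac{n+2}{(n+1)p-n},\qquad p':=\frac p{p-1}.
\]
For $z=(x,t)$ and $r,\la>0$, let
\[
Q_r^\la(z):=B_r(x)\times(t-\la^{2-p}r^2,t+\la^{2-p}r^2),\qquad Q_r(z):=Q_r^1(z).
\]
We also use the backward cylinders $P_r:=B_r\times(-r^2,0)$ centered at the origin, and $P_r^+:=P_r\cap\{x_n>0\}$. The fractional maximal functions of a measure $\mu$ on $\R^{n+1}$ and of a measure $\mu_0$ on $\R^n$ are
\[
\M_1(\mu)(z):=\sup_{r>0}\frac{|\mu|(Q_r(z))}{r^{n+1}},\qquad
\M_1(\mu_0)(x):=\sup_{r>0}\frac{|\mu_0|(B_r(x))}{r^{n-1}}.
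\]
We often write $\ba(\xi)$ for $\ba(\xi,x,t)$ and omit $dxdt$. Positive constants $c$ may change from line to line. They depend on $n,\La_0,\La_1,p$ and on any further quantities indicated.

\subsection{SOLA}
A weak solution is a distributional solution of class $C_tL^2_x\cap L^p_tW^{1,p}_x$.

\begin{definition}
A function $u\in L^1(0,T;W^{1,1}_0(\OO))$ is a \emph{SOLA} of \eqref{pb} if there are weak solutions $u_j$ of \eqref{pb}, with data $\mu_j\in L^\infty(\OO_T)$, such that $u_j\to u$ in $L^m(0,T;W_0^{1,m}(\OO))$, $\mu_j\rightharpoonup\mu$ as measures, and
\begin{equation}\label{sola}
\limsup_{j\to\infty}|\mu_j|(Q)\le|\mu|(Q\cup\partial_pQ)
\end{equation}
for every cylinder $Q=B\times(t_1,t_2)\subset\R^{n+1}$.
\end{definition}

We extend $u$, $u_j$ and $\mu_j$ by zero outside $\OO_T$. Then $u_j$ is a weak solution in $\OO\times(-\infty,T)$.

\subsection{Main results}
For a ball $B\subset\R^n$, put
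\[
\bar\ba_B(\xi,t):=\fint_B\ba(\xi,x,t)\,dx,\qquad
\Theta(\ba,B)(x,t):=\sup_{\xi\ne0}\frac{|\ba(\xi,x,t)-\bar\ba_B(\xi,t)|}{|\xi|^{p-1}}.
\]
The average $\bar\ba_B$ again satisfies \eqref{str}, and $\Theta\le2\La_1$.

\begin{definition}
Let $0<\delta<\frac18$ and $R>0$. The pair $(\ba,\OO)$ is \emph{$(\delta,R)$-vanishing} if the following hold for every $r\in(0,R]$.
\begin{enumerate}
\item $\fint_{t_1}^{t_2}\fint_{B}\Theta(\ba,B)\,dxdt\le\delta$ for every ball $B$ of radius $r$ and all $t_1<t_2$.
\item Every point of $\partial\OO$ is the origin of an orthonormal coordinate system in which
\[
B_r\cap\{x_n>\delta r\}\subset B_r\cap\OO\subset\{x_n>-\delta r\}.
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm1}
Assume \eqref{str} and \eqref{range}, and let $m<q<\infty$. There is $\delta=\delta(n,\La_0,\La_1,p,q)>0$ such that, if $(\ba,\OO)$ is $(\delta,R)$-vanishing for some $R>0$, then every SOLA $u$ of \eqref{pb} satisfies
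\begin{equation}\label{est1}
\int_{\OO_T}|Du|^q\le c\left\{\int_{\OO_T}[\M_1(\mu)]^{\frac q{\min\{1,p-1\}}}+[|\mu|(\OO_T)]^{\beta mq}+1\right\}
\end{equation}
with $c=c(n,\La_0,\La_1,p,q,R,\OO_T)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 2.4]{BPS21}. For $p\ge2$ the two statements coincide. For $p\le2$ we have $m=1$ and
\[
\beta\le\frac1{p-1}\le\frac2{(n+1)p-2n}=:d,
\]
with strict inequalities if $p<2$. Hence \eqref{est1} implies the estimate stated there,
\[
\int_{\OO_T}|Du|^q\le c\left\{\int_{\OO_T}[\M_1(\mu)]^{dq}+[|\mu|(\OO_T)]^{dq}+1\right\}.
\]
\end{remark}

The same argument proves the second main result of that paper, \cite[Theorem 2.8]{BPS21}.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that $\mu=\mu_0\otimes f$, where $\mu_0$ is a finite signed Radon measure on $\OO$ and $f\in L^{q/(p-1)}(0,T)$. Then
\[
\int_{\OO_T}|Du|^q\le c\left\{\int_{\OO_T}\big[\M_1(\mu_0)|f|\big]^{\frac q{p-1}}+\big[|\mu_0|(\OO)\|f\|_{L^1(0,T)}\big]^{\beta mq}+1\right\}.
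\]
\end{theorem}

\subsection{Preliminary tools}
Set $\E(\xi,\eta):=\langle\ba(\xi)-\ba(\eta),\xi-\eta\rangle$. By \eqref{str},
\[
\E(\xi,\eta)\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,
\]
and in particular $\langle\ba(\xi),\xi\rangle\ge c|\xi|^p$. If $|\xi-\eta|>\theta|\xi|$, then $|\xi-\eta|\le|\xi|+|\eta|\le(1+2/\theta)|\xi-\eta|$. Therefore, for all $\xi,\eta$ and $\theta>0$,
\begin{equation}\label{mono}
|\xi-\eta|\le\theta|\xi|+c_\theta\,\E(\xi,\eta)^{1/p}.
\end{equation}

We use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\int_\omega|g|^{\frac{l(n+1)}n}dx\le c(n,l)\left(\int_\omega|Dg|^l\,dx\right)\left(\int_\omega|g|\,dx\right)^{\frac ln}
\end{equation}
for $l\ge1$, $\omega\subset\R^n$ bounded and open, and $g\in W_0^{1,l}(\omega)$. If $\omega=B_\rho$ with $2\le\rho\le3$, it holds for all $g\in W^{1,l}(\omega)$ after adding $c\|g\|_{L^1}^{l(n+1)/n}$ to the right-hand side.

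The strong maximal function $\M^*G(z)$ is the supremum of $\fint_{B\times I}|G|$ over all balls $B$ and intervals $I$ with $z\in B\times I$. It is dominated by the composition of the Hardy-Littlewood operators in $x$ and in $t$. So $\M^*$ is bounded on $L^s(\R^{n+1})$ for every $s>1$.

The auxiliary Cauchy-Dirichlet problems below have boundary data in $C_tL^2_x\cap L^p_tW^{1,p}_x$ with time derivative in $L^{p'}_tW^{-1,p'}_x$. They are solvable by the theory of monotone operators \cite{Lio69}. Test functions involving the solution are justified, as usual, by Steklov averaging \cite{DiB93}.

Finally, we recall the gradient bound of DiBenedetto and Friedman \cite{DF85}, \cite[Chapter VIII]{DiB93}, and its boundary version by Lieberman \cite[Theorem 1.6]{Lie93}. It is used for the same class of operators in \cite{BOR13,BPS21}.

\begin{lemma}\label{lip}
Let $\mathbf b=\mathbf b(\xi,t)$ satisfy \eqref{str}, and let $0<r<\rho$. Let $v$ be a weak solution of $v_t=\ddiv\mathbf b(Dv,t)$ in $P_\rho$ with $\int_{P_\rho}|Dv|^p\le K$. Then
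\[
\|Dv\|_{L^\infty(P_r)}\le c(n,\La_0,\La_1,p,r,\rho,K).
\]
The same holds with $P_\rho^+$ and $P_r^+$ in place of $P_\rho$ and $P_r$, provided $v=0$ on $\{x_n=0\}$.
\end{lemma}

\section{An energy type estimate}\label{sec3}

One estimate gives both the removal of the measure and the global a priori bound.

\begin{lemma}\label{trunc}
Let $U=\omega\times(t_1,t_2)$ be bounded and open, and let $\mu\in L^\infty(U)$. Let $u$ and $w$ be weak solutions of
\[
u_t-\ddiv\ba(Du)=\mu,\qquad w_t-\ddiv\ba(Dw)=0\qquad\text{in }U,
\]
with $u=w$ on $\partial_pU$. Then, for every $\theta>0$,
\[
\|Du-Dw\|_{L^m(U)}\le\theta\|Du\|_{L^m(U)}+c\|\mu\|_{L^1(U)}^\beta,
\]
where $c$ depends also on $\theta$ and on an upper bound for $|U|$.
\end{lemma}

\begin{proof}
Write $\varphi=u-w$, $A=\|\mu\|_{L^1(U)}$, $X=\|D\varphi\|_{L^m(U)}$ and $\E=\E(Du,Dw)$. We may assume $\varphi\not\equiv0$. Put $s=\frac{n+1}nm$ and $\sigma=\frac{n+1}n(p-m)$. Condition \eqref{range} says that $\sigma>1$. For $\alpha>0$, let
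\begin{equation}\label{phi}
\phi_\alpha(y):=\sgn(y)\big\{1-(1+|y|/\alpha)^{1-\sigma}\big\}.
\end{equation}
This function is increasing and Lipschitz, $|\phi_\alpha|\le1$, and $\phi_\alpha\to\sgn$ as $\alpha\to0$. Test the difference of the two equations with $\phi_\alpha(\varphi)$ on $\omega\times(t_1,\tau)$. Both terms on the left are nonnegative, and the right-hand side is at most $A$. Letting $\alpha\to0$ in the parabolic term, and keeping $\alpha$ in the elliptic term, we get
\begin{equation}\label{two}
\sup_\tau\int_\omega|\varphi(x,\tau)|\,dx\le A,\qquad
\int_U\frac{\E}{(\alpha+|\varphi|)^\sigma}\le\frac{\alpha^{1-\sigma}A}{\sigma-1}.
\end{equation}

Now take $\alpha=\|\varphi\|_{L^s(U)}$. The first bound in \eqref{two} and \eqref{GN} give $\alpha^{n+1}\le cX^nA$. Since $s(p-m)=\sigma m$, the second bound and H\"older's inequality give
\[
\int_U\E^{\frac mp}\le\left(\int_U\frac{\E}{(\alpha+|\varphi|)^\sigma}\right)^{\frac mp}\left(\int_U(\alpha+|\varphi|)^s\right)^{1-\frac mp}\le c(\alpha A)^{\frac mp}.
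\]
By \eqref{mono} and Young's inequality,
\[
X\le\frac\theta2\|Du\|_{L^m(U)}+c\,(X^nA^{n+2})^{\frac1{(n+1)p}}\le\frac\theta2\|Du\|_{L^m(U)}+\frac X2+cA^\beta.\qedhere
\]
\end{proof}

Apply the lemma to $u_j$ with $U=\OO_T$, $w=0$ and $\theta=\frac12$, and use \eqref{sola} on a cylinder containing $\OO_T$. This shows that every SOLA satisfies
\begin{equation}\label{global}
\|Du\|_{L^m(\OO_T)}\le c(\OO_T)\,[|\mu|(\OO_T)]^\beta.
\end{equation}

\section{Comparison estimates on parabolic cylinders}\label{sec4}

We first work at unit scale. Let $0<\delta<1$, write $\bar\ba=\bar\ba_{B_4}$ and $\Theta=\Theta(\ba,B_4)$, and assume that
\begin{equation}\label{unit}
\fint_{P_4}\Theta\le\delta,\quad\text{and either}\quad
\left\{
\begin{aligned}
&\text{(I)}&&B_4\subset\OO,\quad\text{or}\\
&\text{(B)}&&B_4\cap\{x_n>\delta\}\subset B_4\cap\OO\subset\{x_n>-\delta\}.
\end{aligned}\right.
\end{equation}
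Let $u$ be a weak solution in $\OO\times(-16,0)$, with bounded right-hand side and zero lateral boundary values. Let $w$ solve
\begin{equation}\label{w}
w_t=\ddiv\ba(Dw)\quad\text{in }(B_4\cap\OO)\times(-16,0),
\end{equation}
with $w=u$ on the parabolic boundary. Extended by zero outside $\OO$, the function $w$ belongs to $L^p(-16,0;W^{1,p}(B_4))$. In the next two lemmas we assume
\begin{equation}\label{K}
\|Dw\|_{L^m(P_4)}\le K,
\end{equation}
and constants may depend on $K$.

\begin{lemma}\label{energy}
We have $\int_{P_2}|Dw|^p\le c$.
\end{lemma}

\begin{proof}
By \eqref{K}, $\int_{P_4}(|Dw|+|Dw|^{p-1})\le c$. We may assume that $\int_{P_4}|w|\le c$. In case (B) this is Poincar\'e's inequality, because $w=0$ for $x_n<-1$. In case (I), fix $\psi\in C_c^\infty(B_4)$ with $\int\psi\,dx=1$. By \eqref{w}, the oscillation of $t\mapsto\int w\psi\,dx$ is at most $c$, so Poincar\'e's inequality gives the bound after a constant is subtracted from $w$.

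Let $\eta\ge0$ be a cut-off function that equals $1$ on $P_3$ and vanishes near $\partial_pP_4$. Test \eqref{w} with $\eta\phi_\alpha(w)$, where $\phi_\alpha$ is given by \eqref{phi}. Dropping the nonnegative term containing $\phi_\alpha'$ and letting $\alpha\to0$, we find
\[
\sup_{-9<t<0}\int_{B_3}|w|\,dx\le c\int_{P_4}(|w|+|Dw|^{p-1})\le c.
\]
Put $E(\rho)=1+\int_{P_\rho}|Dw|^p$. Then \eqref{GN} yields $\int_{P_\rho}|w|^{p(n+1)/n}\le cE(\rho)$ for $2\le\rho\le3$.

For $2\le\rho<\rho'\le3$, test \eqref{w} with $\eta^pw$, where $\eta$ is now a cut-off function between $P_\rho$ and $P_{\rho'}$. This gives
\[
E(\rho)\le\frac c{(\rho'-\rho)^p}\int_{P_{\rho'}}\big(1+|w|^{\max\{p,2\}}\big)\le\frac{c\,E(\rho')^\kappa}{(\rho'-\rho)^p},\qquad\kappa:=\frac{n\max\{p,2\}}{(n+1)p}.
\]
Here $\kappa<1$ by \eqref{range}. Iterate along $\rho_i=3-2^{-i}$, $i\ge0$. Since $E(3)<\infty$, we obtain $\log E(2)\le c\sum_{i\ge0}(i+1)\kappa^i\le c$.
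\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{layer}
There is $N=N(n,\La_0,\La_1,p,K)\ge1$ with the following property. For every $\ep>0$ there is $\delta=\delta(n,\La_0,\La_1,p,K,\ep)>0$ such that \eqref{unit} and \eqref{K} imply
\[
\big\|(|Dw|-N)_+\big\|_{L^m(P_1)}\le\ep.
\]
\end{lemma}

\begin{proof}
Fix an integer $J\ge1$ and assume $\delta<4^{-J}$. Constants denoted by $c$ or $c_1$ do not depend on $J$ or $\delta$.

\emph{Step 1. Choice of a layer.} On $P_2$ define
\begin{alignat*}{3}
\varrho&:=\min\{2-|x|,\,t+4\},&\qquad F&:=|Dw|^p&\qquad&\text{in case (I)},\\
\varrho&:=\min\{2-|x|,\,t+4,\,x_n\},&\qquad F&:=|Dw|^p+|w/x_n|^p&\qquad&\text{in case (B)}.
\end{alignat*}
Then $\int_{\{\varrho>\delta\}}F\le c$. In case (I) this is Lemma \ref{energy}. In case (B) we also apply Hardy's inequality on vertical segments starting from $\{x_n=-\delta\}$, where $w$ vanishes, and use that $x_n+\delta\le2x_n$ for $x_n>\delta$.

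The $J$ layers $\{h<\varrho\le2h\}$ with $h=2^{-J-1},\dots,2^{-2J}$ are disjoint subsets of $\{\varrho>\delta\}$. So for one of these values of $h$,
\begin{equation}\label{small}
\int_LF\le\frac cJ,\qquad L:=\{h<\varrho\le2h\}.
\end{equation}
Let $U:=\{\varrho>h\}$. This is a cylinder whose base, $B_{2-h}$ or $B_{2-h}\cap\{x_n>h\}$, lies in $\OO$.

\emph{Step 2. The comparison function.} In case (I), let $\zeta:=1$ and $S:=\emptyset$. In case (B), let
\[
\zeta:=\min\{x_n/h-1,\,1\},\qquad S:=U\cap\{x_n<2h\}\subset L.
\]
In both cases $\zeta=1$ on $U\setminus S$, and $|D(\zeta w)|^p\le cF$ on $U$. By \eqref{w},
\[
(\zeta w)_t=\ddiv(\zeta\ba(Dw))-\langle\ba(Dw),D\zeta\rangle\quad\text{in }U.
\]
Let $v$ solve
\[
v_t=\ddiv\bar\ba(Dv,t)\quad\text{in }U,\qquad v=\zeta w\quad\text{on }\partial_pU.
\]
In case (B), $v$ vanishes on the flat side $\{x_n=h\}$. Put
\[
\varphi:=\zeta w-v,\qquad Y:=\langle\zeta\ba(Dw)-\bar\ba(Dv,t),D\varphi\rangle.
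\]
The coercivity of $\bar\ba$ and Young's inequality give, for some $c_1>0$,
\begin{equation}\label{coer}
Y\ge2c_1|Dv|^p-cF\quad\text{in }U.
\end{equation}
Poincar\'e's inequality on vertical segments gives $\|\varphi\|_{L^p(S)}\le h\|D\varphi\|_{L^p(S)}$. Testing the difference of the equations for $\zeta w$ and $v$ with $\varphi$, we therefore obtain
\[
\int_UY\le\frac ch\int_S|Dw|^{p-1}|\varphi|\le c\left(\int_SF\right)^{\frac1{p'}}\|D\varphi\|_{L^p(S)}\le c_1\int_S|Dv|^p+c\int_SF.
\]
Together with \eqref{coer}, this shows that
\[
\int_{U\setminus V}Y+c_1\int_V|Dv|^p\le c\int_VF\qquad\text{whenever }S\subset V\subset U.
\]
The choices $V=U$ and $V=L$, and \eqref{small}, yield
\begin{equation}\label{both}
\int_U|Dv|^p\le c,\qquad\int_{U\setminus L}Y\le\frac cJ.
\end{equation}

\emph{Step 3. Conclusion.} We use Lemma \ref{lip} twice, each time with the first bound in \eqref{both}. If $z\in U\setminus L$, then $z+P_h\subset U$. Hence $|Dv|\le c_J$ on $U\setminus L$, with $c_J$ independent of $\delta$. On $U\setminus L$ we have $\zeta=1$, so
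\[
\E(Dw,Dv)\le Y+\Theta|Dv|^{p-1}|Dw-Dv|.
\]
Since $\Theta\le2\La_1$, \eqref{unit} gives $\|\Theta\|_{L^{p'}(P_4)}\le c\delta^{1/p'}$. By \eqref{both} and Lemma \ref{energy},
\begin{equation}\label{close}
\int_{U\setminus L}\E(Dw,Dv)\le\frac cJ+c_J\delta^{1/p'}.
\end{equation}

Next, $h\le\frac14$. So $U$ contains $P_{3/2}$ in case (I) and $(he_n,0)+P_{3/2}^+$ in case (B). In the latter case $P_1\cap U\subset(he_n,0)+P_1^+$. Lemma \ref{lip} thus gives $|Dv|\le N/2$ on $P_1\cap U$, with $N\ge1$ \emph{independent of $J$ and $\delta$}. By \eqref{mono} with $\xi=Dv$ and $\theta=1$,
\[
(|Dw|-N)_+\le c\,\E(Dw,Dv)^{1/p}\quad\text{on }P_1\cap(U\setminus L).
\]
The rest of $P_1$ is empty in case (I). In case (B), $Dw$ vanishes on it outside the strip $\{|x_n|\le2h\}$, which meets $P_1$ in measure at most $c2^{-J}$. Since $m<p$, H\"older's inequality, \eqref{close} and Lemma \ref{energy} give
\[
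\big\|(|Dw|-N)_+\big\|_{L^m(P_1)}\le c\left(\frac1J+c_J\delta^{1/p'}\right)^{\frac1p}+c\,2^{-J(\frac1m-\frac1p)}.
\]
Choose $J$ large and then $\delta$ small.
\end{proof}

We now return to a SOLA and to intrinsic cylinders.

\begin{lemma}\label{local}
There is $N=N(n,\La_0,\La_1,p)\ge1$ such that, for every $\ep\in(0,1)$, the following holds with some $\delta=\delta(n,\La_0,\La_1,p,\ep)\in(0,\frac18)$. Let $(\ba,\OO)$ be $(\delta,R)$-vanishing and let $u$ be a SOLA of \eqref{pb}. If $z_0\in\OO_T$, $\la>0$, $0<50r\le R$ and
\[
\fint_{Q^\la_{50r}(z_0)}|Du|^m\le\la^m,\qquad|\mu|(Q^\la_{50r}(z_0))\le\delta\la r^{n+1},
\]
then
\[
\fint_{Q_r^\la(z_0)}(|Du|-N\la)_+^m\le c\,\ep\la^m.
\]
\end{lemma}

\begin{proof}
Write $z_0=(x_0,t_0)$ and $t_1=\min\{T,t_0+\la^{2-p}r^2\}$. If $B_{8r}(x_0)\subset\OO$, let $y=x_0$, $\rho=2r$, and let $O$ be the identity matrix. Otherwise choose $y\in\partial\OO\cap B_{8r}(x_0)$, let $\rho=9r$, and let $O$ be the orthogonal matrix of the flat coordinates at $y$ for the radius $4\rho$. The map
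\[
\Phi(x,t):=(y+\rho Ox,\ t_1+\la^{2-p}\rho^2t)
\]
satisfies $Q_r^\la(z_0)\cap\OO_T\subset\Phi(P_1)$ and $\overline{\Phi(P_4)}\subset Q^\la_{50r}(z_0)$.

The function $\tilde u_j:=(\la\rho)^{-1}u_j\circ\Phi$ solves the equation with
\[
\tilde\ba(\xi,\cdot)=\la^{1-p}O^{\top}\ba(\la O\xi,\Phi(\cdot)),\qquad\tilde\mu_j=\la^{1-p}\rho\,\mu_j\circ\Phi.
\]
This vector field satisfies \eqref{str}, and \eqref{unit} holds for the rescaled problem with $4\delta$ in place of $\delta$. By the hypotheses, the convergence of $Du_j$ and \eqref{sola}, for large $j$ we have
\[
\|D\tilde u_j\|_{L^m(P_4)}\le K_0(n),\qquad\|\tilde\mu_j\|_{L^1(P_4)}=\frac{|\mu_j|(\Phi(P_4))}{\la\rho^{n+1}}\le\delta.
\]

Let $w$ be the solution of \eqref{w} associated with $\tilde u_j$. Lemma \ref{trunc} with $\theta=\ep/K_0$ gives $\|D\tilde u_j-Dw\|_{L^m(P_4)}\le2\ep$ if $\delta$ is small. In particular \eqref{K} holds with $K=K_0+2$. After decreasing $\delta$, Lemma \ref{layer} yields
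\[
\big\|(|D\tilde u_j|-N)_+\big\|_{L^m(P_1)}\le3\ep.
\]
Scale back and let $j\to\infty$.
\end{proof}

\section{A covering argument}\label{sec5}

Let $u$ be a SOLA of \eqref{pb}. Fix $\ep\in(0,1)$, take $N$ and $\delta$ from Lemma \ref{local}, and assume that $(\ba,\OO)$ is $(\delta,R)$-vanishing. To treat both theorems together, put
\begin{equation}\label{G}
(G,\gamma):=
\begin{cases}
\big(\chi_{\OO_T}\M_1(\mu),\ \min\{1,p-1\}\big)&\text{for Theorem \ref{thm1}},\\[2pt]
\big(\chi_{\OO_T}\M_1(\mu_0)|f|,\ p-1\big)&\text{for Theorem \ref{thm2}}.
\end{cases}
\end{equation}
In both cases $\gamma\le m$. Let $R_0:=\min\{R,\sqrt T\}$.

\begin{lemma}\label{data}
If $z\in\OO_T$, $\la\ge1$ and $0<r\le R_0$, then
\[
\frac{|\mu|(Q_r^\la(z))}{r^{n+1}}\le c\,\la^{1-\gamma}\fint_{Q_{2r}^\la(z)}G.
\]
\end{lemma}

\begin{proof}
Write $z=(x,t)$ and $Q=Q_r^\la(z)$. We have $|B_r(x)\cap\OO|\ge cr^n$: either $B_{r/2}(x)\subset\OO$, or flatness applies in a ball of radius $r/2$ about a point of $\partial\OO\cap B_{r/2}(x)$. Consequently $|Q\cap\OO_T|\ge c|Q|$ whenever $\la^{2-p}\le1$.

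Consider the first line of \eqref{G}. If $p\ge2$, then $\gamma=1$ and $Q\subset Q_{2r}(z')$ for every $z'\in Q$. Hence $G\ge(2r)^{-n-1}|\mu|(Q)$ on $Q\cap\OO_T$, and the claim follows.

In the two remaining cases $\gamma=p-1$. Since $|Q^\la_{2r}|=c\la^{2-p}r^{n+2}$, the claim then reads
\begin{equation}\label{avg}
\int_{Q_{2r}^\la(z)}G\ge c\,r|\mu|(Q).
\end{equation}
If $p<2$ in the first line of \eqref{G}, then $Q_r(z')\subset Q_{2r}^\la(z)$ for every $z'\in Q$. By Fubini's theorem,
\[
r^{n+1}\int_{Q_{2r}^\la(z)}G\ge\int_{Q_{2r}^\la(z)\cap\OO_T}|\mu|(Q_r(z''))\,dz''\ge\int_Q|Q_r(z')\cap\OO_T|\,d|\mu|(z').
\]
The last integrand is at least $cr^{n+2}$ on $\OO_T$, which proves \eqref{avg}. For the second line of \eqref{G}, note that $\M_1(\mu_0)\ge(2r)^{1-n}|\mu_0|(B_r(x))$ on $B_r(x)$. Multiplying by $|f|$ and integrating over $Q\cap\OO_T$ gives \eqref{avg}.
\end{proof}

Define
\[
\Psi(\la):=\int_{\OO_T}(|Du|-\la)_+^m,\qquad r_0:=\frac{R_0}{250},\qquad\la_0:=1+\frac{\Psi(0)}{|Q_{r_0}|}.
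\]

\begin{lemma}\label{level}
For every $\la\ge\la_0$,
\[
\Psi(N\la)\le c\,\ep\,\Psi(\la/2)+c\,\la^m\big|\{c\,\M^*G>\delta\la^\gamma\}\big|.
\]
\end{lemma}

\begin{proof}
Since $m+2-p\ge1$ and $\la\ge1$, for $r\ge r_0$ we have $\la^m|Q_r^\la|\ge\la|Q_{r_0}|>\Psi(0)$. By Lebesgue's differentiation theorem and continuity in $r$, almost every $z\in\OO_T$ with $|Du(z)|>\la$ therefore has a radius $r_z\in(0,r_0)$ such that
\begin{equation}\label{exit}
\fint_{Q^\la_{r_z}(z)}|Du|^m=\la^m,\qquad\fint_{Q^\la_r(z)}|Du|^m\le\la^m\quad\text{for all }r\ge r_z.
\end{equation}
For fixed $\la$, the cylinders $Q_r^\la$ are the balls of a metric. Vitali's lemma gives disjoint cylinders $Q^i=Q^\la_{r_i}(z_i)$ in this family such that the cylinders $5Q^i=Q^\la_{5r_i}(z_i)$ cover $\{|Du|>\la\}$ up to a null set. Thus
\[
\Psi(N\la)\le\sum_iH_i,\qquad H_i:=\int_{5Q^i}(|Du|-N\la)_+^m.
\]

Suppose first that $|\mu|(Q^\la_{250r_i}(z_i))\le\delta\la(5r_i)^{n+1}$. Lemma \ref{local} with $r=5r_i$ gives $H_i\le c\ep\la^m|Q^i|$. The equality in \eqref{exit} and Minkowski's inequality give $\la^m|Q^i|\le2^m\int_{Q^i}(|Du|-\la/2)_+^m$. So these indices contribute at most $c\ep\Psi(\la/2)$ to the sum.

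For every other index, Lemma \ref{data} gives $c\fint_{Q^\la_{500r_i}(z_i)}G>\delta\la^\gamma$, and hence $Q^i\subset\{c\,\M^*G>\delta\la^\gamma\}$. Moreover $H_i\le5^{n+2}\la^m|Q^i|$ by \eqref{exit}. Summing over these disjoint cylinders gives the last term.
\end{proof}

\section{Global Calder\'on-Zygmund type estimates}\label{sec6}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We may assume $G\in L^{q/\gamma}(\R^{n+1})$. For $k>0$, let
\[
I(k):=\int_0^k\la^{q-m-1}\Psi(\la)\,d\la.
\]
This is finite, because $q>m$ and $\Psi\le\Psi(0)<\infty$. By Fubini's theorem,
\[
\lim_{k\to\infty}I(k)=c(q,m)\int_{\OO_T}|Du|^q.
\]
Integrate $\la^{q-m-1}\Psi(N\la)$ over $(0,k)$. Use $\Psi(N\la)\le\Psi(0)$ for $\la<\la_0$, and Lemma \ref{level} for $\la\ge\la_0$. This gives
\[
I(Nk)\le c_*\ep\,I(k/2)+c\,\la_0^{q-m}\Psi(0)+c\,\delta^{-q/\gamma}\int_{\R^{n+1}}(\M^*G)^{q/\gamma},
\]
where $c_*\ge1$ and $c$ depend only on $n,\La_0,\La_1,p,q$.

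Choose $\ep=1/(2c_*)$. This fixes $\delta=\delta(n,\La_0,\La_1,p,q)$. Since $I(k/2)\le I(Nk)$, the first term on the right is absorbed. Since $q/\gamma>1$, the last integral is at most $c\int_{\OO_T}G^{q/\gamma}$. Finally, $m\ge1$ and \eqref{global} give
\[
\la_0^{q-m}\Psi(0)\le c\,\la_0^{q-m+1}\le c\,\la_0^q\le c\big\{[|\mu|(\OO_T)]^{\beta mq}+1\big\},
\]
where $c$ now depends on $R$ and $\OO_T$ as well. Letting $k\to\infty$, we arrive at
\[
\int_{\OO_T}|Du|^q\le c\left\{\int_{\OO_T}G^{q/\gamma}+[|\mu|(\OO_T)]^{\beta mq}+1\right\}.
\]
The first choice in \eqref{G} gives Theorem \ref{thm1}. The second gives Theorem \ref{thm2}, since in that case $|\mu|(\OO_T)=|\mu_0|(\OO)\|f\|_{L^1(0,T)}$.
\end{proof}

\end{document}
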